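\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\ul}{\underline}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}

\title{All but finitely many univoque Pisot numbers in $(1,2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A number $\beta\in(1,2)$ is univoque if exactly one binary sequence satisfies
$1=\sum_{n\ge1}s_n\beta^{-n}$. We list the univoque Pisot numbers in $(1,2)$, up
to a finite set. For large $k$, the number of those whose expansion begins with
$1^k0$ is $2k+4$ if $k$ is even and $2k+5$ if $k$ is odd. Exactly eight of these
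are irregular Pisot numbers. The univoque Pisot numbers in $(1,2)$ have just two
limit points, $\chi\approx1.9052$ and $2$.
\end{abstract}

\section{Introduction}

Erd\H{o}s, Jo\'o and Komornik \cite{EJK} characterized the bases $\beta\in(1,2)$
in which $1$ has only one representation with digits $0$ and $1$. Such bases are
called \emph{univoque}, and Komornik and Loreti \cite{KL} found the least of them.
Allouche, Frougny and Hare \cite{AFH} studied the univoque numbers that are also
Pisot numbers. They found the three smallest, and proved that the third one,
$\chi$, is the smallest limit point. They also showed that $2$ is a limit point.

Panju \cite{Pa}, extending work of Boyd \cite{Bo2}, then computed the greedy
expansion of $1$ for every \emph{regular} Pisot number. From his tables one can
read which regular Pisot numbers are univoque. This describes the univoque Pisot
numbers in each interval $(1,2-\varepsilon)$ up to a finite set, which depends on
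$\varepsilon$. It says nothing about the irregular Pisot numbers near $2$.

In this paper we describe the univoque Pisot numbers of the whole interval $(1,2)$
up to one finite set (Theorem~\ref{thm:all}). The main step is an exact list in a
neighborhood of $2$ (Theorem~\ref{thm:main} and Table~\ref{tab:runs}). Besides
regular numbers, the list contains precisely eight infinite families. One of them
is given by
\[
\frac1{\beta-1}=(1+\beta^{-n-1})(1-\beta^{-2n})(1+\beta^{-3n}),\qquad n\ge8,
\]
and its expansions have period $28n+8$. To our knowledge, no infinite family of
irregular univoque Pisot numbers was known before. We do not determine the finite
exceptional set.

In Section~\ref{sec:first} we show that a univoque Pisot number close to $2$
comes from a positive definite sequence of integers with central term $3$. In
Section~\ref{sec:pd} we classify these sequences as far as is needed. No computer
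search is involved in either step.

\section{Definitions and reminders}

\subsection{Univoque numbers}

For $\beta\in(1,2)$ we put
\[
z=\frac1\beta,\qquad M=\frac z{1-z},\qquad g=M-1>0 .
\]
Note that $z(2+g)=M$. A \emph{representation} of $x$ is a binary sequence $s$ with
$x=\sum_{n\ge1}s_nz^n$. Every $x\in[0,M]$ has one. Exchanging the two digits,
$s\mapsto\bar s$, turns the representations of $1$ into those of $g$.

\begin{theorem}[\cite{EJK}]\label{thm:EJK}
Let $s$ be a representation of $1$. Then $\beta$ is univoque if and only if
$\bar s<s_{n+1}s_{n+2}\cdots<s$ lexicographically for all $n\ge1$.
\end{theorem}

Univoque numbers exceed $1.78$ \cite{KL}, so we assume throughout that $\beta>5/3$.

\subsection{Pisot numbers}

A \emph{Pisot number} is a real algebraic integer $>1$ whose other conjugates lie
in the open unit disc; see \cite{Ber}. Let $\varphi_r$, $\psi_r$ and $\chi$ be the
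roots in $(1,2)$ of
\[
x^{r+1}-2x^r+x-1,\qquad P_{\psi_r}=x^{r+1}-x^r-\cdots-1,\qquad
P_\chi=x^4-x^3-2x^2+1 .
\]
These are the limit points of Pisot numbers in $(1,2)$ \cite{Am}. All Pisot
numbers close enough to one of them belong to finitely many explicit sequences
\cite{Ta}, listed in \cite{Pa}. The limit points and the terms of these sequences
are called \emph{regular}. The sequences tending to $\psi_r$ from below are
defined by
\begin{equation}\label{eq:below}
P_{\psi_r}(x)x^n+x^{r+1}-1\qquad\text{and}\qquad
P_{\psi_r}(x)x^n+\frac{x^r-1}{x-1}.
\end{equation}
A univoque number lies in $(\psi_{k-1},\psi_k)$ exactly when its expansion of $1$
begins with $1^k0$.

\begin{theorem}[{\cite[Proposition 3.1, Lemma 5.2, Theorems 5.3 and 5.4]{AFH}}]\label{thm:AFH}
\mbox{}
\begin{itemize}
\item[(i)] For each $r$ there is $\pi_r>\varphi_{r+1}$ such that $(\psi_r,\pi_r)$
contains no univoque number.
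\item[(ii)] The univoque Pisot numbers sufficiently close to $\chi$ are $\chi$ and
the Pisot roots $\chi_n$ of $P_\chi(x)x^{2n}-(x^3+x^2-x-1)$, which tend to $\chi$
from above.
\item[(iii)] Exactly two univoque Pisot numbers are smaller than $\chi$.
\end{itemize}
\end{theorem}

We need two more classical results.

\begin{theorem}[\cite{Sm}]\label{thm:Smyth}
If $V\in\Z[z]$ has $V(0)\ne0$ and Mahler measure less than $1.32$, then
$z^{\deg V}V(1/z)=\pm V(z)$.
\end{theorem}

\begin{theorem}[\cite{Co}, see also \cite{GS}]\label{thm:Cohen}
An integer-valued positive definite function on a discrete abelian group is a
finite integer combination of indicator functions of cosets of subgroups.
\end{theorem}

\section{Preliminary combinatorial results}\label{sec:comb}

The \emph{runs} of $s=1^{r_1}0^{r_2}1^{r_3}\cdots$ are the integers
$r_1,r_2,\dots$. With $a_i=1+r_1+\dots+r_i$ we have
\begin{equation}\label{eq:runs}
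(1-z)\Bigl(1-\sum_{n\ge1} s_nz^n\Bigr)=1-2z+z^{a_1}-z^{a_2}+z^{a_3}-\cdots .
\end{equation}
A Laurent polynomial is \emph{alternating} if its nonzero coefficients are $\pm1$
and alternate in sign. An \emph{alternating equation} is the vanishing of a
\emph{finite} sum as on the right of \eqref{eq:runs}.

\begin{lemma}\label{lem:tests}
\mbox{}
\begin{itemize}
\item[(a)] Suppose that a representation of $1$ has infinitely many runs, and that
for each $i>1$ either $r_i<r_1$, or $r_i=r_1$ and $r_{i+1}>r_2$. Then $\beta$ is
univoque.
\item[(b)] If a representation of $1$ is eventually constant, or has a run longer
than the first, then $\beta$ is not univoque. This applies when $z$ satisfies an
alternating equation.
\item[(c)] Suppose that $1$ or $g$ equals $\sum_{n\le j}t_nz^n+z^j\rho$, with
$t_n\in\{0,1\}$, $t_j=1$ and $0\le\rho\le g$. Then $\beta$ is not univoque.
\end{itemize}
\end{lemma}

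\begin{proof}
Parts (a) and (b) follow from Theorem~\ref{thm:EJK}. In (c) both $\rho$ and
$1+\rho$ lie in $[0,M]$, so the $j$th digit can be either $1$ or $0$.
\end{proof}

\subsection{Two equations with two parameters}

The following equations define regular Pisot numbers. Their greedy expansions are
due to Panju \cite{Pa}, and the multiplier used in \eqref{eq:panju} is his
co-factor. We include a proof for completeness.

\begin{proposition}\label{prop:regular}
Let $X=\pm z^a$ and $Y=\pm z^b$, with $a,b\ge2$.
\begin{itemize}
\item[(i)] Suppose that $M=1/(1-Y)-X$. Then $\beta$ is univoque if and only if
$X,Y>0$ and $b\le a\le2b-2$. The expansion of $1$ is then
$1^b0^{a-b}(1^{b-1}0^{a-b+1})^\infty$.
\item[(ii)] Suppose that $M=(1+X)(1+Y)$ and $a\le b$. Then $\beta$ is univoque if
and only if $X>0>Y$ and $a<b<2a$. The expansion of $1$ is then
$1^a0^{b-a-1}10^{2a-b}(1^a0^a)^\infty$.
\end{itemize}
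\end{proposition}

\begin{proof}
(i) We have $g=Y/(1-Y)-X>0$ and $z<3/5$. This leaves three cases.

\emph{$X,Y>0$ and $a\ge b$.} The equation can be written
$1=(1-Y)M+XM(1-z^{b-1})/(1-X)$, which gives the stated representation.
Lemma~\ref{lem:tests}(a) applies if $a\le2b-2$, and (b) applies if $a\ge2b$. If
$a=2b-1$, the runs begin with $b,b-1,b-1$ and later contain $b,b-1,b$. This
violates Theorem~\ref{thm:EJK}.

\emph{$X<0<Y$.} Here $g=z^a+\sum_{i\ge1}z^{ib}$, and we use
Lemma~\ref{lem:tests}(c). If $b\nmid a$, take for $j$ a multiple of $b$ larger
than $a$, so that $\rho=g-z^a$. If $b\mid a$, the terms of index at least $a$ add
up to $z^a(2+g-z^a)=z^{a-1}(1+g-z^{a+1})$, and we take $j=a-1$.

\emph{$X,Y<0$ and $b\ge a$.} If $a=b$, then $1=(1-z^{2a})M+z^{3a}$ is a finite
representation. Otherwise put $d=b-a$ and $m=\lceil a/d\rceil$. Multiplying
$1-X=M-Y/(1-Y)$ by $(1-Y^m)\sum_{i=0}^mX^i$ gives
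\begin{equation}\label{eq:panju}
1=M(1-Y^m)\sum_{i=0}^mX^i-\sum_{i=0}^m\sum_{j=1}^mX^iY^j+Y^m+X^{m+1}-X^{m+1}Y^m .
\end{equation}
Let $p_l=la$ for $0\le l\le m$, let $p_l=(l-1)a+md$ for $m<l\le2m+1$, and let
$p_{2m+2}=\infty$. On the block $(p_l,p_{l+1}]$, the first term of
\eqref{eq:panju} has digit $1$ for even $l$ and digit $0$ for odd $l$. The term
$Y^m$ cancels a term of the double sum. Since $(m-1)d<a\le md$, the remaining
monomials have distinct exponents and lie in the blocks $l=i+j$, $l=m$ and
$l=2m+1$ respectively. Each has sign $(-1)^{l+1}$, so it just flips a digit. We
again obtain a finite representation.

(ii) Since $M>1$, we have $X>0$. Let $Y>0$. If $a<b$, then $g=X+Y+XY$ is a finite
representation. If $a=b$, then $g=z^{a-1}(1+\rho)$ with $\rho=g-z(g-z^a)$, and
Lemma~\ref{lem:tests}(c) applies.

Let $Y<0$, so that $b>a$. For $b<2a$, the identity $1=M/(1+X)+z^b$ gives the
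stated representation, and Lemma~\ref{lem:tests}(a) applies. For $b\ge2a$, the
identity $1=(1-X)M/(1-z^b)+X^2$ gives $1^a0^{a-1}10^{b-2a}(1^a0^{b-a})^\infty$,
which has a run longer than $a$.
\end{proof}

Sorted by their first run $k$, these expansions are the rows $\mathrm R_0$,
$\mathrm R_1$, $\mathrm R_2$ of Table~\ref{tab:runs}. The case $b=a+1$ of (ii)
already occurs in (i).

\begin{remark}
The univoque family in (i) is that of \cite[Theorem 6.2]{AFH}. The range stated
there also contains $a=2b-1$, a value that must be removed.
\end{remark}

\begin{table}[t]
\centering\small
\begin{tabular}{|l|l|}
\hline
Family & Runs of the expansion of $1$\\ \hline
$\mathrm R_0$ & $k,\,(1,\,(k-1)/2)^\infty$ \quad for $k$ odd\\
$\mathrm R_1$ & $k,\,j,\,(k-1,\,j+1)^\infty$ \quad for $1\le j\le k-2$\\
$\mathrm R_2$ & $k,\,j,\,1,\,k-1-j,\,(k)^\infty$ \quad for $1\le j\le k-2$\\ \hline
$\mathrm I_1$ & $[0]12[3]11\,(22[1])^\infty$\\
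$\mathrm I_2$ & $[0][2]11[4]1111[5]2111\,([4]1111)^\infty$\\
$\mathrm I_3$ & $[0][3]12[1]1[4][1]12[5]131\,([4][3]1112[3]111)^\infty$\\
$\mathrm I_4$ & $[0][3]12[4]13[1]1[5][1]13[6]1311\,\bigl([6]12111[5][3]11121[6]2111[4][4]1122$\\
 & \quad$[8]12131[8]1311[8]13112[7]1211[5][3]1112[6]12111[4][4]1111[3]1112[3]111$\\
 & \quad$[4][4]111111[5]1112[3]111[5]11[5]1113[4]1111[3]111[5][3]1113[4]1111\bigr)^\infty$\\
$\mathrm I_5$ & $[0][2]2\,([3]11[4]11[3]11[0][1]1)^\infty$\\
$\mathrm I_6$ & $[0][3]111\,([2][3]11[3]2[1][2][1]2[3]11[3][2]12[0][1]1)^\infty$\\
$\mathrm I_7$ & $[0][2]11[4]112\,([3]11[4]11[4]11[3]22[3]12[2]11[2]2)^\infty$\\
$\mathrm I_8$ & $[0][3]12[4]211\,([2][3]11[3][2]1111[2]11[3]12[3]111)^\infty$\\ \hline
\end{tabular}
\caption{Univoque expansions with first run $k\ge9$. In the rows $\mathrm I_i$,
the symbol $[j]$ is a run of length $k-j$, and each other digit is one run.}
\label{tab:runs}
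\end{table}

\subsection{Equations with one parameter}

We next consider equations $MD=G$, where $D$ and $G$ are polynomials in $z^{\pm1}$
and $w=z^n$.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|l|l|l|l|}
\hline
 & $D$ & $G$ & Co-factor $C$\\ \hline
$\mathrm I_1$ & $1$ & $1+(z^2+z^4)w-(z^3+z^5)w^2-z^7w^3$ & $\frac1{1+z^4w}$\\
$\mathrm I_2$ & $1$ & $1+zw-zw^2+w^3-w^4-zw^5$ & $\frac1{1+zw}$\\
$\mathrm I_3$ & $1$ & $1+zw-w^2-zw^3+w^4+zw^5$ & $1-zw+\frac{z^2w^2-w^4}{1-zw^3}$\\
$\mathrm I_4$ & $1$ & $(1+zw)(1-w^2)(1+w^3)$ & $1-zw+\frac{C^*}{1-z^8w^{28}}$\\
$\mathrm I_5$ & $1+w^3$ & $1+zw-zw^2+w^4-w^5-zw^6$ & $\frac{1-zw}{1-zw^5}$\\
$\mathrm I_6$ & $\frac{1-w^{12}}{1-w^3}$ &
 $1+zw-w^2+w^4-w^5+zw^7-zw^8+zw^{10}-w^{11}-zw^{12}$ & $\frac{1-zw}{1-z^2w^{11}}$\\
$\mathrm I_7$ & $1-w^4$ & $1+zw-zw^2+w^3-zw^5+w^6-w^7-zw^8$ & $\frac{1-zw+z^2w^2}{1-z^3w^7}$\\
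$\mathrm I_8$ & $1-w^4$ & $1+zw-w^2+w^3-zw^5+zw^6-w^7-zw^8$ & $\frac{1-zw+z^2w^2}{1-z^3w^7}$\\ \hline
\end{tabular}
\caption{The equations $MD=G$ of the eight irregular families, with $w=z^{k-1}$.}
\label{tab:eq}
\end{table}

In Table~\ref{tab:eq}, $C^*$ is the polynomial whose coefficients of
$w^2,w^3,\dots,w^{29}$ are
\begin{gather*}
z^2,\ -z^3,\ 0,\ 1,\ -z^4,\ z^5,\ z-1,\ -z^2,\ 0,\ 1,\ -z^3,\ z^6,\ 0,\ -z^4,\\
z^5-z^6,\ z,\ -z^2,\ z^6,\ 0,\ -z^3,\ z^4,\ -z^7,\ 0,\ z^5,\ -z^6+z^7-z^8,\ z^9,\ 0,\ -z^7 .
\end{gather*}

\begin{lemma}\label{lem:eight}
If $k\ge9$ and $z\in(0,1)$ satisfies an equation of Table~\ref{tab:eq}, then
$\beta=1/z$ is univoque, with the expansion given in Table~\ref{tab:runs}.
\end{lemma}

\begin{proof}
In each row, multiplying out $((1-z)G-zD)\,C$ gives the series \eqref{eq:runs}
with the runs of Table~\ref{tab:runs}. Once the denominator of $C$ is cleared,
this is an identity between polynomials in two independent variables $z,w$. For
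instance, the product for $\mathrm I_2$ is
\begin{multline*}
1-2z+z^2w-(z-z^2+z^3)w^2+(1-z+z^2-z^3+z^4)w^3\\
-(1-z^2+z^3-z^4+z^5)w^4+(z^2-z^3+z^4-z^5+z^6)\frac{w^5}{1+zw}.
\end{multline*}
The run $[0]$ recurs only in $\mathrm I_5$ and $\mathrm I_6$, where it is followed
by $[1]>r_2$. So Lemma~\ref{lem:tests}(a) applies.
\end{proof}

\begin{lemma}\label{lem:bad}
Let $\beta\to2$ and $w=z^n\to0$. Suppose that $g$ has one of the following forms,
with $l$ fixed:
\begin{itemize}
\item[$(\mathrm N_1)$] $w+zw^2+O(w^3)$ \ or \ $w+z^lw^3+O(w^4)$;
\item[$(\mathrm N_2)$] $w+(1-z^{-1})w^2-z^{-1}w^3+O(w^4)$;
\item[$(\mathrm N_3)$] $(z^{-1}+z^2)(w-w^3)+(z-1)w^2-zw^4$;
\item[$(\mathrm N_4)$] $(1+z)(w-w^3)+(z^2-z^{-1})w^2-zw^4$.
\end{itemize}
Then $\beta$ is eventually not univoque.
\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:tests}(c). For $\mathrm N_1$ take $j=n$. In the other cases
multiply $M=1+g$ by $1-w$, by $1-z^2w+z^3w^3$ and by $1-zw$ respectively. This
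gives
\begin{align*}
1&=\bigl\{(1-w)M+z^{-1}w^2\bigr\}+w^3+O(w^4),\\
g&=\bigl\{(z^2w-z^3w^3)M+z^{-1}w-(1+z^4)w^2-z^{-1}w^3+(z^2+z^4+z^5)w^4\bigr\}
   +z^4w^5+O(w^6),\\
1&=\bigl\{(1-zw)M-w+(z^{-1}+z)w^2\bigr\}+(z+z^3)w^3+O(w^4).
\end{align*}
Each pair of braces encloses a polynomial in $z$ with coefficients $0$ and $1$.
The ratio $\rho/g$ tends to $1/2$, $8/9$ and $5/6$ respectively.
\end{proof}

\section{First results}\label{sec:first}

\subsection{Approaching $2$ from below}

From now on $z$ also serves as a variable. Let $\beta\in(1,2)$ be a Pisot number
with minimal polynomial $P$ of degree $d$, and let $P^*(z)=z^dP(1/z)$. Since
$\beta<2$, we have $P(0)=\pm1$ and $P\ne\pm P^*$. The function
\[
f=P(0)P/P^*\in1+z\Z[[z]]
\]
satisfies $f(z)f(1/z)=1$, and its only pole in the closed unit disc is $1/\beta$.
By Rouch\'e's theorem, $P^*-tP(0)P$ has one zero in the open disc when $|t|<1$.
Letting $t\to1$ shows that $f'(0)\ne0$.

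The next lemma is the usual compactness argument for Pisot numbers; see
\cite{Ber,Bo1}.

\begin{lemma}\label{lem:four}
Every sequence of Pisot numbers tending to $2$ from below has a subsequence along
which $(1-\beta z)f$ converges, locally uniformly in the disc, to one of
\[
A=1,\qquad A=1-z,\qquad A=1-z^2,\qquad A=1-z+z^2 .
\]
Each Taylor coefficient of $f$ is then eventually equal to that of $A/(1-2z)$.
\end{lemma}

\begin{proof}
In the disc we have $|(1-\beta z)f|\le|\beta-z|$. So a subsequence converges to a
function $A$ with integer coefficients, $A(0)=1$ and $|A|\le|2-z|$. Thus $A$ is a
polynomial, and $|1-2z|^2-|A|^2\ge0$ on the circle. This trigonometric polynomial
has constant term $5-\|A\|^2$, where $\|A\|^2$ is the sum of the squared
coefficients. By the Fej\'er--Riesz theorem, the constant term of a nonconstant
nonnegative trigonometric polynomial is at least twice the modulus of the leading
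coefficient, and equality excludes intermediate terms.

If $\|A\|^2\ge4$, the difference is therefore constant, and $A=1-2z$. This
contradicts $f'(0)\ne0$. If $\|A\|^2=3$, write $A=1+az^i+bz^m$ with $0<i<m$. The
case of equality gives $az^i+abz^{m-i}=-2z$, so $A=1-z+z^2$. If $\|A\|^2=2$, then
$A=1-z^m$ because $|A(1)|\le1$, and the point $z=e^{i\pi/m}$ shows that $m\le2$.
\end{proof}

In the rest of this section $\beta$ runs through such a subsequence.

\begin{proposition}\label{prop:deg2}
If $A$ has degree $2$, then $\beta$ is eventually not univoque.
\end{proposition}

\begin{proof}
Let $A^*=z^2A(1/z)=\pm A$, and consider the integer polynomials
\[
W=P^*\cdot((1-2z)f-A),\qquad V=P^*\cdot(z(z-2)-A^*f)=\pm z^{d+2}W(1/z).
\]
We have $V(0)=\pm1$. By Rouch\'e's theorem, used as above, $V$ has at most two
zeros in the open disc. They are the zeros there of $(1-\beta z)(z(z-2)-A^*f)$.
This function tends to $\pm\tilde A^2$, where
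$\{A,\tilde A\}=\{1-z^2,1-z+z^2\}$. Hence these zeros tend to the circle, and the
Mahler measure of $V$ tends to $1$.

By Theorem~\ref{thm:Smyth} we eventually have $W=\pm z^jV$. Here $j$ is the order
of $W$ at $0$, which tends to infinity. At $z=1/\beta$ this reads
$1-2z=\pm z^jA(z)$. The sign is negative, since $z>1/2$ and $A(z)>0$. So $z$
satisfies an alternating equation.
\end{proof}

\subsection{The limit $A=1$}

\begin{proposition}\label{prop:one}
If $A=1$, then $\beta$ is eventually not univoque.
\end{proposition}

\begin{proof}
Put $F=1/(1+zf)$ and $h=F+z/(1-z)=1+\sum_{j\ge1}c_jz^j$. Set $c_0=2$ and
$c_{-j}=c_j$. The $c_j$ are integers. We may assume that $c_j=0$ for
$0<|j|\le70$, and that $1/\beta<0.51$. Since $h(1/z)=-h(z)$, the two-sided sequence
$(c_j)$ satisfies a linear recurrence. Since $F(1/\beta)=0$, we have
$g=\sum_{j\ge1}c_j\beta^{-j}$.

On the free abelian group with basis $(v_j)_{j\in\Z}$, define
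$\gen{v_i,v_j}=c_{i-j}$. Let $S(x)$ be the sum of the coordinates of $x$.

\emph{A local inequality.} Let $p$ be a real polynomial of degree less than $m$,
and let $r=Fp$, so that $p=r+zfr$. With norms taken over the first $m$
coefficients,
\[
\|r\|^2-\|zfr\|^2=\sum_{i,j}(c_{i-j}-1)p_ip_j .
\]
The left side is nonnegative if the truncation of $r$ vanishes at $1/\beta$, by
Parseval's formula. That is one linear condition on $p$. So the form
$\gen{x,x}-S(x)^2$ has at most one negative square.

Call $70$ consecutive indices a \emph{window}. On a window this form has matrix
$2I-J$, where $J$ is the all-one matrix. This matrix has a negative eigenvalue,
and its inverse is $\frac12(I-J/68)$. The form is therefore nonnegative on the
orthogonal complement of a window. With $e_j=\gen{x,v_j}$ and sums over a window,
this says
\begin{equation}\label{eq:window}
\sum e_j^2\le2\gen{x,x}+\frac1{68}\Bigl(\sum e_j-2S(x)\Bigr)^2 .
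\end{equation}

Suppose that $\gen{x,x}\in\{0,2\}$, that $|S(x)|\le1$, and that
$\sum e_j^2\le2\gen{x,x}$ on one window. Then the last inequality holds on every
window. Indeed, when the window moves by one place, the new entry satisfies
$e^2\le4+(|e|+6)^2/68$. Hence $|e|\le2$, and the last term of \eqref{eq:window} is
less than $1$.

Call $x$ a \emph{root} if $\gen{x,x}=2$, $S(x)\in\{0,1\}$, and $\sum e_j^2\le4$ on
every window. Each $v_i$ is a root. If $x$ is a root and $\gen{x,v_i}=1$, then
$v_i-x$ is a root. If $\gen{x,v_i}=2$, then $x-v_i$ is orthogonal to every $v_j$.
Both facts follow by starting from a window containing $i$.

Now let $z=1/\beta$, and for a root $x$ put
$\phi_i(x)=\sum_{j\ge1}\gen{x,v_{i+j}}z^j$. If $|\gen{x,v_{i+1}}|\le1$, then
\[
|\phi_i(x)|\le z+z^2+z^3+z^4+2z^{71}/(1-z)<1 .
\]
It follows that $\phi_i(x)$ always has the sign of its first nonzero term. If
$\gen{x,v_{i+1}}=2$, then $\phi_i(x)=z(2+g)=M$. So $\phi_i(x)\le M$ in all cases.

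\emph{The orbit.} Suppose that $\beta$ is univoque, with expansion $s$. We construct
roots $x_i$ such that $\phi_i(x_i)$ is the value of $s_{i+1}s_{i+2}\cdots$ or of its
complement. This value lies in $(0,M)$ and has only one representation. Start with
$x_0=v_0$, for which the value is $g$. By the preceding paragraph,
$\gen{x_{i-1},v_i}$ is $0$ or $1$. If it is $0$, the next digit is $0$, and we take
$x_i=x_{i-1}$. If it is $1$, we call $i$ an \emph{event}. Then
\[
\beta\phi_{i-1}(x_{i-1})=1+\phi_i(x_{i-1})=M-\phi_i(v_i-x_{i-1}).
\]
So the digit $1$ is possible when $\phi_i(x_{i-1})\ge0$, and the digit $0$ is
possible when $\phi_i(v_i-x_{i-1})\ge0$. Exactly one of these two roots has
$\phi_i\ge0$, and we take it as $x_i$. Thus $\phi_i(v_i-x_i)<0$. We also count $0$
as an event. There are infinitely many events, because $\phi_i(x_i)>0$.

Let $a$ be the first positive event, so that $c_1=\dots=c_{a-1}=0$ and $c_a=1$.
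Consecutive events are at most $a$ apart. Otherwise, at some event $i>0$, the first
nonzero term of $\phi_i(v_i-x_i)$ would be $z^a>0$.

The \emph{state} at an event $i$ is the sequence $(\gen{x_i,v_{i+j}})_{j\in\Z}$.
States are uniformly bounded integer solutions of one linear recurrence, so there
are finitely many. Each state determines the next one. The initial state never
recurs, since it alone has the entry $2$ at $j=0$. Hence some state $t$ is reached
from two different states.

Just before an event with state $t$, the sequence $(\gen{x_{i-1},v_{i+j}})_j$ equals
$t$ or $c-t$. Its last nonzero entry with $j<0$ is positive and marks the previous
event. So this sequence determines the previous state, and both $t$ and $c-t$ must
occur. In both, that positive entry lies in $[-a,-1]$. Their sum $c$ vanishes on
$(-a,0)$, so both entries lie at $-a$. This gives $c_a\ge2$, a contradiction.
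\end{proof}

\subsection{The limit $A=1-z$}

The following correspondence is in the spirit of the interlacing constructions of
McKee and Smyth \cite{MS}.

\begin{proposition}\label{prop:pd}
If $A=1-z$, then eventually $z=1/\beta$ satisfies
\begin{equation}\label{eq:c}
\frac1z=2+\sum_{j\ge2}c_jz^j,
\end{equation}
where $(c_j)_{j\in\Z}$ is a periodic positive definite sequence of integers with
$c_0=3$ and $c_{\pm1}=-1$. For each fixed $j\ge2$, eventually $c_j=0$.

Conversely, for any periodic positive definite integer sequence with $c_0=3$ and
$c_{\pm1}=-1$, equation \eqref{eq:c} has exactly one root in the open disc. The
inverse of this root is a Pisot number.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:four}, we eventually have
$F:=1/(1-f)=-1/z+2+\sum_{j\ge2}c_jz^j$ with integers $c_j$, and each of these is
eventually $0$. The function $F$ vanishes at $1/\beta$, which gives \eqref{eq:c}.
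Put $c_0=3$, $c_1=-1$ and $c_{-j}=c_j$.

Let $p=p_1z+\dots+p_{m-2}z^{m-2}+p_mz^m$ be real, and let $r=Fp$, so that $p=r-fr$.
Over the first $m$ coefficients,
\[
\|r\|^2-\|fr\|^2=\sum_{1\le i,j\le m-2}c_{i-j}p_ip_j .
\]
Among these coefficients of $r$, only $r_{m-1}$ depends on $p_m$. Choose $p_m$ so
that the truncation of $r$ vanishes at $1/\beta$. The left side is then
nonnegative. So $c$ is positive definite, and hence bounded. As $F(z)+F(1/z)=1$, it
satisfies a two-sided linear recurrence, so it is periodic.

Conversely, put $H=1/z-z-\frac12-(\frac32+\sum_{j\ge1}c_jz^j)$, so that
\eqref{eq:c} reads $H=0$. The bracket has nonnegative real part in the disc. On the
circle it is purely imaginary, except for poles at roots of unity. Thus $\re H<0$ on
circles of radius close to $1$. By the argument principle $H$ has one zero in the
disc, and a sign change places it in $(0,1)$. There is no zero on the circle.
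Finally, $zH$ is a quotient of integer polynomials with constant term $1$.
\end{proof}

\section{Positive definite sequences with central term $3$}\label{sec:pd}

For central term $2$, periodic positive definite integer sequences correspond to
the interlacing pairs classified by Beukers and Heckman \cite{BH}. For central term
$3$ we rely instead on the long initial gap given by Proposition~\ref{prop:pd}.

\subsection{Passing to the limit}\label{sec:limit}

Let $\Gamma$ be a multiplicative abelian group with a distinguished element $-1$ of
order $2$. We consider functions $F\colon\Gamma\to\Z$ with $F(-\gamma)=-F(\gamma)$,
written as formal sums $\sum F(\gamma)\gamma$ over $\Gamma/\pm1$. The finite sums
form a ring, with the involution $\bar\gamma=\gamma^{-1}$. We put $|F|^2=F\bar F$
and $\|F\|^2=\sum F(\gamma)^2$. For a subgroup $H$ not containing $-1$, we write
$\ul H$ for the sum of its elements.

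Characters $\xi$ are required to satisfy $\xi(-1)=-1$. The mean of $\xi(F)$ is
$F(1)$, and the mean of $|\xi(F)|^2$ is $\|F\|^2$. A finite sum is positive
definite, written $F\ge0$, if and only if $\xi(F)\ge0$ for all $\xi$. This property
passes to restrictions to subgroups and to images in quotients. If $F\ge0$ and
$F(1)=1$, then $F=\ul H$ for some $H$, because unit vectors with an integer inner
product are equal, opposite or orthogonal.

If $\gamma$ has order $q$ modulo $\pm1$, then $\xi(\gamma)$ runs over all $q$th
roots of $\gamma^q=\pm1$. In particular,
\begin{equation}\label{eq:gon}
\text{if $\gamma\ne\pm1$ and $\re\xi(\gamma)\le\tfrac12$ for all $\xi$, then
$\gamma^2=-1$ or $\gamma^3=-1$.}
\end{equation}

\begin{definition}
Let $\Phi\ge0$ with $\Phi(1)=3$. A \emph{step} is an element $u$ of infinite order
with $\Phi(u)=-1$ and $\Phi(u^j)=0$ for $j\ge2$. A \emph{model} is such a $\Phi$,
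together with a step $z$, satisfying the following conditions:
\begin{itemize}
\item the support of $\Phi$ is finite and generates $\Gamma$;
\item $\Phi(\gamma)=3$ only for $\gamma=1$;
\item the torsion subgroups of $\Gamma/\pm1$ and of $\Gamma/\pm\gen z$ are cyclic.
\end{itemize}
We call $\Phi$ \emph{split} if $\Phi=\ul H+|1-z|^2\ul K$ for subgroups $H,K$, and
\emph{triangular} if $\Phi=|1+X+Y|^2$ with $X,Y\in\Gamma$.
\end{definition}

Let $c$ be as in Proposition~\ref{prop:pd}. Let $N>0$ be minimal with
$c_N=3\epsilon$, where $\epsilon=\pm1$. Then $c_{j+N}=\epsilon c_j$. So
$\pm z^j\mapsto\pm c_j$ is a positive definite function on the finite group
$\Gamma_c=\pm\gen z$ with the relation $z^N=\epsilon$. Equation \eqref{eq:c} becomes
\begin{equation}\label{eq:Q}
1-2z-z\sum_{j=2}^{N-2}c_jz^j-\epsilon(1-z)z^{N+1}=0 .
\end{equation}

Fix a nonprincipal ultrafilter on our sequence of numbers $\beta$; ``almost all''
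refers to it. On the ultraproduct of the groups $\Gamma_c$ we obtain a function
$\Phi\ge0$. It takes the value $3$ only at $1$, and $z$ is a step. The
\emph{cluster} at $\gamma$ is $B_\gamma=\sum_{i\in\Z}\Phi(\gamma z^i)z^i$.

\begin{lemma}\label{lem:limit}
Either $\Phi$ is split, or it is a model on the subgroup generated by its support.
If $\Phi$ is split or triangular, then almost all $\beta$ satisfy an equation of
Proposition~\ref{prop:regular}.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:Cohen}, and group the subgroups into commensurability
classes. We get $\Phi=\sum\Phi_i$, where $\Phi_i\ne0$ is integer-valued, invariant
under a subgroup $H_i$, and supported on finitely many cosets of $H_i$. No two $H_i$
are commensurable. Hence the measures corresponding to the $\Phi_i$ are mutually
singular, and each $\Phi_i$ is positive definite and odd under $-1$.

Suppose that there is only one term. Then $H_1$ is trivial, so the support is
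finite. Finite subgroups of an ultraproduct of cyclic groups are cyclic. An element
whose order modulo $\pm\gen z$ divides $P$ is represented by $\pm z^{lN/P+O(1)}$,
and its class is determined by $l$ modulo $P$. So $\Phi$ is a model.

Otherwise $\Phi=\ul H+\Phi'$, with $\Phi'\ge0$ and $\Phi'(1)=2$. On $\gen z$ the
measure of $\Phi$ is absolutely continuous, hence so is that of $\ul H$. Therefore
$H$ meets $\pm\gen z$ trivially, and $\Phi'$ restricts to $|1-z|^2$. By positivity,
each cluster of $\Phi'$ is the Fourier series of a function bounded by $|1-z|^2$.
Having integer coefficients, it is $0$ or $\pm z^j|1-z|^2$. So
$\Phi'=|1-z|^2\ul K$, where $K=\{\Phi'=2\}$.

A cluster of a split function is $ez^i+e'z^j|1-z|^2$ with $e,e'\in\{0,\pm1\}$. It
determines its two summands, by reduction modulo $(1-z)^2$. These summands either
lie within five consecutive places or are separated by at least two zeros. So
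$\ul H(\gamma)$ and $\ul K(\gamma)$ are given by a fixed rule in terms of the values
$\Phi(\gamma z^i)$ with $|i|\le10$. By \L o\'s's theorem almost every $c$ is split.
That is,
\[
\sum_{j\ge2}c_jz^j=\frac X{1-X}+(2-z-z^{-1})\frac{Y/z}{1-Y/z},
\]
where $X=\pm z^a$ and $Y=\pm z^b$ with $a,b$ large. Then \eqref{eq:c} reduces to
$M=1/(1-Y)-X$.

If $\Phi$ is triangular, then $\Phi(z)=-1$ allows us to write $\Phi=|1-z+X|^2$. If
$X\in\pm\gen z$, then $\Phi=1+|1-z|^2$ is split. Otherwise, for almost all $\beta$,
we have $X=\pm z^a$ with $a$ and $N-a$ large. With $Y=-\epsilon z^{N+1}/X$,
equation \eqref{eq:Q} reduces to $M=(1+X)(1+Y)$.
\end{proof}

Suppose now that $\Phi$ is a model and that $\Gamma/\pm\gen z$ has finite order
$P>1$. Some generator $\gamma$ of this group is represented by $w=z^n$, with
$N=Pn+O(1)$. We are free to multiply $\gamma$ by a power of $z$. Write
\[
B_\tau=b_\tau+(1-z^{-1})g_\tau,\qquad b_\tau=B_\tau(1).
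\]
For almost all $\beta$, equation \eqref{eq:Q} is $MD=G$, where
\begin{equation}\label{eq:DG}
D=1+\sum_{0<j<P}b_{\gamma^j}w^j,\qquad
G=1+\sum_{0<j<P}g_{\gamma^j}w^j-z\gamma^{-P}w^P .
\end{equation}
Here $\gamma^{-P}$ is read as the signed power of $z$ that it equals. We call this
\emph{the equation of $\gamma$}. By \eqref{eq:c}, the condition $\beta<2$ forces
$B_\gamma(1/2)\le0$. Generators with this property are called \emph{admissible}.

\begin{proposition}\label{prop:class}
If a model is neither split nor triangular, then $\Gamma/\pm\gen z$ is finite. Up to
multiplying $\gamma$ by a power of $z$, the equation of an admissible generator
$\gamma$ is alternating, or has one of the forms $\mathrm N_1,\dots,\mathrm N_4$, or
is one of $\mathrm I_1,\dots,\mathrm I_8$. Each $\mathrm I_i$ does arise from a
model.
\end{proposition}

The proof takes up the rest of this section.

\subsection{Steps and layers}

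\begin{lemma}\label{lem:step}
For each step $u$ of a model, there is a finite subgroup $\Delta_u$ not containing
$-1$ such that $\Phi\equiv\ul{\Delta_u}\pmod{1-u}$. Moreover
$\sum_jj\,\Phi(\delta u^j)=0$ for all $\delta\in\Delta_u$.
\end{lemma}

\begin{proof}
The image of $\Phi$ in $\Gamma/\gen u$ is positive definite, with value $3-2=1$ at
the identity. It is therefore the sum of a finite subgroup $H/\gen u$. For
$\gamma\in H$ we have
\[
\sum_j\Phi(\gamma u^j)e^{ijt}=1+i\,m(\gamma)t+O(t^2),\qquad
m(\gamma)=\sum_jj\,\Phi(\gamma u^j).
\]
For each real $t$ the left side is a positive definite function of $\gamma$. Letting
$t\to0$ from both sides shows that the Hermitian form $(i\,m(\gamma/\gamma'))$
vanishes on vectors with sum zero. This means that $m$ is a homomorphism on $H$.
Since $m(u)=-1$, we can take $\Delta_u=\ker m$.
\end{proof}

This gives a test for alternating equations. Let $H=\Delta_z\gen z$, so that
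$b_\tau=\ul H(\tau)$. Suppose that $q=[\Gamma:\pm H]$ is finite, and that $B_\delta$
is alternating for all $\delta\in\Delta_z\setminus\{1\}$. Reading the signs in
\eqref{eq:Q} from left to right, we see that the equation of $\gamma$ is alternating
whenever
\begin{equation}\label{eq:alt}
\gamma^q\in-H,\quad\text{and $g_\tau$ has coefficients in $\{0,1\}$ for all
$\tau\in\gamma^jH$, $0<j<q$.}
\end{equation}
We call such a model \emph{tame} in two situations: when $q=1$, and when $q=2$ and
the $g_\tau$ on one coset of $H$ outside $\pm H$ are nonzero with coefficients in
$\{0,1\}$. In a tame model every admissible generator satisfies \eqref{eq:alt}. For
$q=2$, note that $g_{\tau^{-1}}(1)=-g_\tau(1)$ forces $\tau^2\in-H$.

Let $T$ be the torsion subgroup of $\Gamma$. Choose a homomorphism
$\ell\colon\Gamma\to\mathbb R$, the \emph{level}, with kernel $T$, with $\ell(z)>0$,
and with maximum $1$ on the support. Let $\Phi_s$ be the part of $\Phi$ of level $s$.

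Let $\gamma$ be in the support with $\ell(\gamma)>1/2$. Then $\Phi$ restricts on
$\gen\gamma$ to $3+\Phi(\gamma)(\gamma+\gamma^{-1})$, so one of $\pm\gamma$ is a step.
Fix a step $u$ of level $1$, taking $u=z$ if $\ell(z)=1$. Then
\[
\Phi_1=-uE,\qquad E=\sum_{e\in\E}e,\qquad 1\in\E\subset T,
\]
and each $ue$ is a step. Put $\Delta=\Delta_u$, $p=|\Delta|$ and
$\Theta=\sum_{0<s<1}\Phi_s$. Lemma~\ref{lem:step} gives
\begin{equation}\label{eq:shape}
\Phi=\ul\Delta+(1-u)E+(1-u^{-1})\bar E+(1-u^{-1})\Theta,\qquad
\bar\Theta=-\Theta/u .
\end{equation}
Applied to $ue$, the lemma also shows that $e\Theta=\Theta$, and that for $\tau\in T$
\begin{equation}\label{eq:rule}
\Phi(\tau)=\ul{\Delta_{ue}}(\tau)+E(e\tau)+E(e/\tau),\qquad
\text{with $E(e\tau)=E(e/\tau)$ if $\tau\in\pm\Delta_{ue}$.}
\end{equation}

Restricting $\Phi$ to $T\gen u$ gives
\begin{equation}\label{eq:pos}
2|\xi(E)|\le\xi(\ul\Delta)+2\re\xi(E).
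\end{equation}
When $\Theta=0$, this condition is also sufficient for $\Phi\ge0$.

Let $\xi$ be nontrivial on $\Delta$. Then \eqref{eq:pos} says that $\xi(E)\ge0$. If
also $\xi(u)=1$, then $\Phi$ vanishes at $\xi$, and so does its derivative along
$\xi e^{it\ell}$. This gives $\xi(\Theta)=0$. The levels in $\Theta$ are distinct
modulo $1$, so $\xi$ annihilates each layer of $\Theta$. Therefore $\Theta$ and
$\Sigma:=E-\bar E$ are invariant under $\Delta$. In particular $\Theta$ is invariant
under the group $J$ generated by $\E$ and $\Delta$.

For $\xi$ trivial on $\Delta$, inequality \eqref{eq:pos} is equivalent to
\begin{equation}\label{eq:par}
|\xi(\Sigma)|^2\le p^2+4p\re\xi(E).
\end{equation}

\subsection{The top layer}

Let $K=\{\tau\in T:\tau E=E\}$. This is a subgroup contained in $\E$.

\begin{lemma}\label{lem:top}
One of the following holds, where $X,Y,\kappa\ne\pm1$.
\begin{enumerate}
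\item[(1)] $E=\ul K$.
\item[(2)] $p=1$ and $E=1+Y$, with $Y^2\ne1$.
\item[(3)] Either $\{1\}\ne\E\subset\pm\Delta$, or $\Sigma=\iota\ul\Delta$ with
$\iota^2\in-\Delta$ and $\E\subset\pm\Delta\cup\pm\iota\Delta$.
\item[(4)] $p=1$ and $E=1+X+X^2$, with $X^5=-1$.
\item[(5)] $p=1$ and $E=(1+\kappa)(1+Y)$, with $\kappa^2=1$ and $Y^3=-1$.
\item[(6)] $p\in\{2,4\}$ and $E=1-Y^{-1}+Y(\ul\Delta-1)$, with $Y^3=-1$.
\item[(7)] $\Delta=\{1,\delta\}$, $Y^4=-\delta$, and $E=1+Y+Y\delta+Y^2$ or
$E=1+Y+Y\delta+Y^2\delta$.
\end{enumerate}
In cases (3)--(7) we have $-1\in J$, and hence $\Theta=0$. In cases (4)--(7),
inequality \eqref{eq:pos} does hold.
\end{lemma}

\begin{proof}
If $\delta\in\E\cap\Delta$, then $\Phi(\delta)=3$ by \eqref{eq:rule}, so $\delta=1$.
If $\tau\in T$ and $\Phi(\tau)=2$, then parity in \eqref{eq:rule} gives $E(e\tau)=1$
for every $e\in\E$, so $\tau\in K$. In particular,
\begin{equation}\label{eq:sym}
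\text{if $e\in\E\setminus\pm\Delta$ and $\Sigma(e)=0$, then $e\in K$.}
\end{equation}
Let $d=|\E\cap-\Delta|$ and $\sigma=\|\Sigma\|^2/p$, which is an integer. Averaging
\eqref{eq:par} gives
\[
\sigma\le1+4(1-d)/p .
\]

\emph{Case $\sigma=0$.} If $\E\subset\pm\Delta$, we are in (1) or (3). Otherwise take
$e\in\E\setminus\pm\Delta$. All such elements lie in $K$ by \eqref{eq:sym}. This
applies to $ee'$ for each $e'\in\E\cap\pm\Delta$. Hence $\E=K$.

\emph{Case $\sigma=1$.} Then $\Sigma=\iota\ul\Delta$, and $\bar\Sigma=-\Sigma$ gives
$\iota^2\in-\Delta$. As $K$ fixes $\Sigma$, we have $K\subset\Delta$. Now
\eqref{eq:sym} gives (3).

From now on $\sigma\ge2$. Then $d=0$ and $p\le4$, and $\Sigma(e)\ne0$ for every
$e\in\E\setminus K$. The group $K\times\Delta$ embeds in the cyclic group $T/\pm1$,
so $|K|$ is coprime to $p$. Write $\sigma=|K|\sigma'$, where $\sigma'$ is an integer.
Averaging \eqref{eq:par} over the characters trivial on $K\Delta$ gives
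\[
|K|^2\sigma'\le1+4|K|/p .
\]
So $K$ is trivial if $p\ge2$. If $p=1$, then $\sigma'$ is even, and $(|K|,\sigma')$
is $(1,2)$, $(1,4)$ or $(2,2)$.

\emph{Case $p=1$, $|K|=2$.} Here $E=(1+\kappa)(1+Y)$, where $Y$ has order at least $3$
modulo $\pm K$. Put $x=\re\xi(Y)$. When $\xi(\kappa)=1$, \eqref{eq:par} reads
$16x^2+8x-7\ge0$. This excludes the arguments in $[63^\circ,163^\circ]$, which forces
$Y^3\in-K$. Replacing $Y$ by $\kappa Y$ if necessary, we get (5).

\emph{Case $p=1$, $|K|=1$.} Either (2) holds, or $E=1+X+Y$ with the eight elements
$\pm X^{\pm1},\pm Y^{\pm1}$ distinct. In the second case, \eqref{eq:rule} with $e=X$
and with $e=Y$ shows that $\Phi(X/Y)\ge0$. It also shows that equality requires
$E(X^2/Y)=E(Y^2/X)=-1$.

Suppose that equality holds. Then either $X^2=-Y^2$, or $X^2=-Y$ and $Y^2=-X$. The
latter gives $\Phi(X/Y)=\Phi(-Y)=-1$, which is false. The former gives
$|\xi(X+Y)|^2=2$, and then \eqref{eq:par} forces $\re\xi(X+Y)\ge1/2$ for all $\xi$.
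This is impossible, since the mean is $0$.

Hence $X/Y\in\{X^{\pm1},Y^{\pm1}\}$, and we may assume that $Y=X^2$. Then $X$ has
order at least $5$ modulo $\pm1$. With $x=2\re\xi(X)$, inequality \eqref{eq:pos} reads
$2|1+x|\le1+x+x^2$. It excludes exactly the arguments of absolute value in
$(36^\circ,108^\circ)$. So $X^5=-1$, which is (4).

\emph{Case $p\ge2$, $\sigma=2$.} Here $\Sigma=(Y-Y^{-1})\ul\Delta$, where $Y$ has order
$q\ge3$ modulo $\pm\Delta$. Also
\[
E+\bar E=2+YL+\overline{YL},\qquad L=\sum_{\delta\in\Delta}\pm\delta .
\]
Let $\rho$ be the sum of these signs. Replacing $Y$ by $-Y^{-1}$, we may assume that
$\rho\ge0$. With $x=\re\xi(Y)$, inequality \eqref{eq:par} reads
\[
4px^2+4\rho x+4-3p\ge0 .
\]
If $\rho=p$, this forces $x>0$ for all $\xi$ trivial on $\Delta$, which is impossible.

For $\xi$ nontrivial on $\Delta$ we need $\re\xi(YL)\ge-1$. Rotating $\xi(Y)$ by $q$th
roots of unity shows that $|\xi(L)|\le2$. By Parseval's formula this excludes $p=4$,
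$\rho=0$. So $\rho=p-2$. Multiplying $Y$ by an element of $\Delta$, we get
$L=\ul\Delta-2$.

Now $\re\xi(Y)\le1/2$ for all $\xi$ nontrivial on $\Delta$. This forces $q=3$, and
$\xi(Y^3)=-1$ for all these $\xi$. For $p\ge3$ it follows that $Y^3=-1$, and $p=3$ is
excluded because $T/\pm1$ is cyclic. For $\Delta=\{1,\delta\}$ we may also have
$Y^3=\delta$, and then we replace $Y$ by $-\delta Y^{-1}$. This gives (6).

\emph{Case $p=2$, $\sigma=3$.} Since $T/\pm1$ is cyclic,
$\Sigma=(Y-Y^{-1}+\iota)\ul\Delta$ with $\iota^2\in-\Delta$. Define $\rho\in\{0,2\}$ as
before. The average of \eqref{eq:par} is an equality, so \eqref{eq:par} is always an
equality. Modulo $\Delta$ this says
\[
-Y^2-Y^{-2}-2\iota(Y-Y^{-1})=\rho\,(Y+Y^{-1}).
\]
Reduction modulo $2$ shows that $Y$ has order $4$ modulo $\pm\Delta$. So
$\iota\in\pm Y^2\Delta$, and the identity gives $\iota\in Y^2\Delta$ and $\rho=2$.
Cyclicity gives $Y^4=-\delta$. Exactly one of $Y^2$ and $-Y^{-2}=Y^2\delta$ lies in
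$\E$. This is (7).

The last two assertions of the lemma follow by substitution.
\end{proof}

\subsection{Models with $\Theta=0$}

Here $z=u$. For $\tau\in T$ we have $b_\tau=\ul\Delta(\tau)$ and
$g_\tau=E(\tau^{-1})-zE(\tau)$. For $\delta\in\Delta\setminus\{1\}$, the cluster
$B_\delta$ is $1$ or $z^{-1}-1+z$, so it is alternating. Case (1) of
Lemma~\ref{lem:top} is split, case (2) is triangular, and case (3) is tame.

For the other cases, Table~\ref{tab:gen} lists all admissible generators in $T$ and
their equations, computed from \eqref{eq:DG}. In case (6), $\delta$ is any generator
of $\Delta$.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|}
\hline
Case & $\gamma$ satisfying \eqref{eq:alt} & Other admissible $\gamma$\\ \hline
(4) & $X^{-1}$ & $-X$: $\mathrm I_2$;\quad $-X^2$: $\mathrm I_3$;\quad $X^{-2}$: $\mathrm N_1$\\
(5) & none & $-\kappa Y$: $\mathrm I_4$;\quad $\kappa Y^{-1}$: $\mathrm N_1$\\
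(6), $p=2$ & $Y^{-1}\delta$ & $-Y\delta$: $\mathrm I_5$\\
(6), $p=4$ & $Y^{-1}\delta$ & $-Y\delta$: $\mathrm I_6$\\
(7), $Y^2\in\E$ & $Y^{-1}$, $Y^{-1}\delta$ & $-Y$, $-Y\delta$: $\mathrm I_7$\\
(7), $Y^2\delta\in\E$ & $Y^{-1}$, $Y^{-1}\delta$ & $-Y$, $-Y\delta$: $\mathrm I_8$\\ \hline
\end{tabular}
\caption{Admissible generators and their equations.}
\label{tab:gen}
\end{table}

\subsection{Models with $\Theta\ne0$}

Now $-1\notin J$, so we are in case (1) or (2) of Lemma~\ref{lem:top}. Put $m=|\E|$.
In case (1), $J=K\times\Delta$ has order $mp$, with $m$ and $p$ coprime. In case (2),
we have $m=2$, $p=1$ and $|J|\ge3$. Write $\Theta=\ul J\,\Theta_0$, with $\Theta_0$
defined modulo $J$. The image of $\Phi$ modulo $J$ is
\begin{equation}\label{eq:modJ}
p+m|1-u|^2+|J|(1-u^{-1})\Theta_0\ \ge0 .
\end{equation}

\begin{lemma}\label{lem:half}
If $\Theta$ has a level other than $1/2$, then $\Phi$ is triangular.
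\end{lemma}

\begin{proof}
By \eqref{eq:shape}, the largest level $\lambda$ of $\Theta$ exceeds $1/2$. Write
$\Phi_\lambda=-v\ul JE'$, where $v$ is a step and $E'(1)=1$. Restriction to $T\gen v$
gives
\[
2|J|\,|\xi(E')|\le2m+p\qquad\text{for $\xi$ trivial on $J$.}
\]
This excludes case (2). In case (1) it leaves $p=1$ or $(m,p)=(1,2)$. If $J$ is
nontrivial, it gives $\|E'\|\le5/4$, so $E'=1$. If $J$ is trivial, it gives
$|\xi(E')|\le3/2$, so $E'=1$, or $E'=1+\iota$ with $\iota^2=-1$.

Suppose first that $E'=1+\iota$. Then $\Phi_{1-\lambda}=(1-\iota)u/v$. Apply
Lemma~\ref{lem:step} to the steps $v$ and $v\iota$, on the levels congruent to $1$
modulo $\lambda$:
\[
-\iota u+v^2\Phi_{1-2\lambda}+v^3\Phi_{1-3\lambda}=0,\qquad
\iota u-v^2\Phi_{1-2\lambda}-\iota v^3\Phi_{1-3\lambda}=0 .
\]
Hence $\Phi_{1-3\lambda}=0$ and $\Phi_{2\lambda-1}=-\iota v^2/u$. The parts of $\Phi$
on the cosets $v^jT\gen u$, for $j=0,1,2$, are therefore $v^j$ times
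\[
1+y,\qquad-(1+\iota)(1-u^{-1}),\qquad-\iota u^{-1}(1-u^{-1}),
\]
where $y=|1-u|^2$. The Hermitian Toeplitz matrix with this first row must be positive
semidefinite. Its determinant is $1-2y+y^3$, which is negative at $y=4/5$. So $E'=1$.

Let $p=1$. Then $\Delta_v$ is trivial. The difference
$\Phi-1-\ul K(|1-u-v|^2-1)$ is divisible by $1-u$ and by $1-v$, and its levels lie in
$(-\lambda,\lambda)$. Fix a character of $T$, so that we work in a ring of complex
Laurent polynomials. There the \emph{width}, the difference of the extreme levels, is
additive. The greatest common divisor of $1-u$ and $1-v$ divides $u-v$. So their least
common multiple has width at least $1+\lambda-(1-\lambda)=2\lambda$. The difference is
therefore $0$. If $K$ is trivial, $\Phi$ is triangular. Otherwise we have $m\ge2$ and
$\Theta_0=-v+u/v$.

Let $(m,p)=(1,2)$. A character of $T$ that is nontrivial on $\Delta$ sends $\Phi$ to
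$|1-u|^2$. This must be constant modulo $1-v$, so $\lambda=2/3$. After restricting
$\Phi$ to the levels in $\frac13\Z$, we again have $\Theta_0=-v+u/v$.

It remains to exclude these two situations. For $\xi$ trivial on $J$, write
$\xi((1-u^{-1})v)=\varrho e^{i\theta}$ with $\varrho\ge0$. Then \eqref{eq:modJ} gives
\begin{equation}\label{eq:ang}
\alpha+\varrho^2/(2\alpha)-2\varrho\cos\theta\ge0,
\end{equation}
with $\alpha=1/2$ or $\alpha=1$ respectively. Take $\xi=\xi_0e^{it\ell}$ with
$\xi_0(u)=1$ and $t>0$. Then $\varrho=2\sin(t/2)$ and $d\theta/dt=\lambda-1/2\ne0$.
Choose $t_0\le90^\circ$ with $\varrho=\sqrt2\,\alpha$.

Let $q\ge3$ be the order, possibly infinite, of $v$ modulo $\pm J\gen u$. If $q\ge4$,
we can choose $\xi_0$ so that $|\theta|\le45^\circ$ at $t_0$. The same is true if
$q=3$. Indeed, then $\lambda=2/3$, and some $\xi_0$ gives $|\theta|\to30^\circ$ as
$t\to0$. At $t_0$, the left side of \eqref{eq:ang} is then either negative, or zero
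with nonzero derivative. Both are impossible.
\end{proof}

We may now assume that $\Theta$ lies in level $1/2$. Multiplying a character by
$e^{it\ell}$ leaves $|\xi(\Theta_0)|$ unchanged and gives $\xi(u)$ any value. The choice
$t=2\pi$ changes the sign of $\xi(\Theta_0)$. So \eqref{eq:modJ} is equivalent to
\[
|J|\,|\xi(\Theta_0)|\le p/\varrho+m\varrho\qquad\text{for all $\xi$ and all }
0<\varrho\le2 .
\]
Since $\|\Theta_0\|\ge1$, this excludes case (2), as $3>2\sqrt2$. Taking $\varrho=2$
excludes $p>4m$. What remains is case (1), with the condition
\begin{equation}\label{eq:rad}
mp\,|\xi(\Theta_0)|^2\le4 .
\end{equation}
This condition is also sufficient for $\Phi\ge0$. It gives $mp\,\|\Theta_0\|^2\le4$. In
particular $m=1$ or $p=1$.

By \eqref{eq:shape}, $\Theta_0$ is a sum of \emph{pairs} $x-u/x$ and of \emph{fixed
terms} $x$ with $x^2=-u$. We count a fixed term with coefficient $2$ as a pair. If
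$\ell(z)=1/2$, then $-z$ is one of the terms. It is not a fixed term when $J$ is
trivial, because $\Phi(z^2)=0$.

By cyclicity there are at most two fixed terms, and at most one if $z=u$. Two fixed
terms alone cannot occur: by \eqref{eq:rad} they force $J$ to be trivial, and then no
choice of $z$ is left. There remain five cases. In the last three, $J$ is trivial.

\medskip\noindent
\textbf{One fixed term $x$.} Let $z=u$. Then $g_\tau=1$ on $xJ$. If $m=1$, the model is
tame. If $m\ge2$, we may take $\gamma\in xK$. Then $\gamma^2\in-zK$ and
$\gamma^3\in-zxK$, and the equation is $\mathrm N_2$.

Let $x=-z$. Then $z^2=-u\delta$ with $\delta\in J$, and $\delta\notin K$ because
$\Phi(z^2)=0$. So $m=1$, $2\le p\le4$, and
\[
\Phi=2+(1-z-z^{-1})\ul\Delta+z^2\delta^{-1}+z^{-2}\delta .
\]
If $\delta^2=1$, this is tame with $q=1$. Otherwise $g_{\delta^{-1}}=1+z^2$ and
$g_{-\delta}=z^{-1}+z$. For $p=4$ we have $\Delta_z=\{1,-\delta^2\}$, and the model is
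tame with $q=2$. For $p=3$, the generator $-\delta$ satisfies \eqref{eq:alt}, and the
generator $\delta^{-1}z^{-2}$ gives $\mathrm I_1$.

\medskip\noindent
\textbf{One pair $x-u/x$.} If $J$ is trivial, then $\Phi=|1-u+x|^2$. Otherwise $mp=2$,
and \eqref{eq:rad} is always an equality. So $x^4=-u^2$ modulo $J$.

If $z=u$, then $\Theta_0=x+x^3/z$, and the equation has the second form in
$\mathrm N_1$.

If $x=-z$, put $W=u/z^2$. Cyclicity gives $J=\{1,-W^2\}$, and
$\Theta=-z(1-W)(1-W^2)$. For $p=2$ we find $B_{-W}=z^{-1}-z+z^2$ and
$B_{W^2}=z^{-1}-1+z$, so the model is tame with $q=1$. For $m=2$ we find
$g_{-W}=g_{W^{-1}}=z^{-1}+z^2$ and $g_{W^2}=z-1$, which gives $\mathrm N_3$.

\medskip\noindent
\textbf{One pair and one fixed term.} Here $\Theta=x(1+W+W^{-1})$, with $x^2=-u$ and
$W^2\ne\pm1$. By \eqref{eq:rad} and \eqref{eq:gon}, we have $W^3=-1$. If $z=u$, the
admissible generators $xW^{\pm1}$ satisfy \eqref{eq:alt}. Otherwise we may take
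$z=-xW$. Then $B_{-W}=z^{-1}-z+z^2$, and the model is tame with $q=1$.

\medskip\noindent
\textbf{One pair and two fixed terms.} Here $\Theta=x(1+\kappa+W+W^{-1})$, with
$\kappa^2=1$ and $W^2\ne\pm1$. Since $\|\Theta\|^2=4$, the square of the bracket is
$4$. That is,
\[
W^2+W^{-2}+2\kappa+2(1+\kappa)(W+W^{-1})=0 .
\]
Reduction modulo $2$ shows that $W$ has order $4$ modulo $\pm1$, and then
$\kappa=-W^2$. As $z\ne u$, we may take $z=-xW$. Then $g_W=g_{-W^{-1}}=1+z$ and
$g_{W^2}=z^2-z^{-1}$, which gives $\mathrm N_4$.

\medskip\noindent
\textbf{Two pairs.} We can write $\Theta=x(1-V)(1-W)$, with $V,W,VW\ne\pm1$. Here
$|\xi(\Theta)|=2$ for all $\xi$, so both factors have modulus at least $1$. By
\eqref{eq:gon}, each of $V$ and $W$ has square $-1$ or cube $-1$. If one has square
$-1$, so does the other, and cyclicity gives $VW=\pm1$. Otherwise they generate the
same group, and a character with $\xi(V)=\xi(W)=-1$ gives $|\xi(\Theta)|=4$. So this
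case does not occur.

\medskip
In every case that is neither split nor triangular, all levels lie in $\frac12\Z$. So
$\Gamma/\pm\gen z$ is finite. The models giving $\mathrm I_1,\dots,\mathrm I_8$ are
positive definite, by \eqref{eq:rad} and Lemma~\ref{lem:top}. This proves
Proposition~\ref{prop:class}. \qed

\section{Main results}

\begin{theorem}\label{thm:main}
For every $k\ge9$, each sequence of Table~\ref{tab:runs} is the unique expansion of $1$
for a univoque Pisot number in $(\psi_{k-1},\psi_k)$. There is $k_0$ such that, for
$k\ge k_0$, this interval contains no other univoque Pisot number. It then contains
exactly $2k+4$ of them if $k$ is even, and exactly $2k+5$ if $k$ is odd.
\end{theorem}

\begin{proof}
The rows $\mathrm R_i$ come from the split and triangular sequences written down in the
proof of Lemma~\ref{lem:limit}. For a row $\mathrm I_i$, take the image of its model
under $\gamma\mapsto z^{k-1}$. In all cases we get a periodic positive definite integer
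sequence, with $c_0=3$ and $c_1=-1$ since $k\ge9$. By Proposition~\ref{prop:pd} the
corresponding base is a Pisot number. It is univoque, with the stated expansion, by
Proposition~\ref{prop:regular} and Lemma~\ref{lem:eight}.

Suppose that a sequence of univoque Pisot numbers outside the table tends to $2$ from
below. Pass to a subsequence as in Lemma~\ref{lem:four}. By
Propositions~\ref{prop:deg2} and \ref{prop:one}, we have $A=1-z$. Form the limit $\Phi$
of Section~\ref{sec:limit}.

If $\Phi$ is split or triangular, then Lemma~\ref{lem:limit} and
Proposition~\ref{prop:regular} place almost all terms in the rows $\mathrm R_i$.
Otherwise Proposition~\ref{prop:class} applies. Alternating equations are excluded by
Lemma~\ref{lem:tests}(b), and the forms $\mathrm N_i$ by Lemma~\ref{lem:bad}. So almost
all terms lie in a row $\mathrm I_i$, by Lemma~\ref{lem:eight}. Either way we have a
contradiction.

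The sequences of runs in Table~\ref{tab:runs} are pairwise distinct, which gives the
count.
\end{proof}

\begin{remark}
The numbers in the rows $\mathrm I_i$ are irregular. Indeed, by the tables of \cite{Pa},
a regular Pisot number with an infinite greedy expansion beginning with $1^9$ satisfies
an equation of Proposition~\ref{prop:regular}. If it is univoque, it therefore lies in a
row $\mathrm R_i$.
\end{remark}

\begin{theorem}\label{thm:all}
With finitely many exceptions, the univoque Pisot numbers in $(1,2)$ are the numbers
$\chi_n$ and the numbers of Table~\ref{tab:runs}. Their only limit points are $\chi$ and
$2$. Their order type is $3+\omega^*+\omega$, where $\omega^*$ is the order type of the
negative integers.
\end{theorem}

\begin{proof}
By Theorems~\ref{thm:main} and \ref{thm:AFH}, it is enough to show that no $\psi_r$ is a
limit from below of univoque Pisot numbers. So we examine the two sequences
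\eqref{eq:below}; this step can also be read from \cite{Pa}.

The first sequence satisfies $M=1/(1-z^{r+1})+z^n$. Its terms are not univoque, by
Proposition~\ref{prop:regular}(i). The second satisfies
\[
g=\frac{z^{r+1}}{1-z^{r+1}}+\frac{z^{n+1}}{1-z^{n+1}} .
\]
Let $L=\operatorname{lcm}(r+1,n+1)$. The terms of index less than $L$ have coefficients
$0$ and $1$. The others add up to $z^L(2+g)=z^{L-1}M$. So $g$ has a representation
ending in $1^\infty$, and Lemma~\ref{lem:tests}(b) applies.
\end{proof}

\section{Comments, Open Questions and Further Work}

\begin{itemize}
\item Theorem~\ref{thm:all} falls short of a complete list. The proof uses compactness
and gives no value for $k_0$. With an explicit $k_0$, the exceptional set could in
principle be found by Boyd's algorithm \cite{Bo1}, as was done below $\chi$ in
\cite{AFH}. What is the least possible $k_0$?
\item The family $\mathrm I_4$ has a very short equation but a long co-factor. Is there a
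structural reason why all eight co-factors are rational functions of $z$ and $w$?
\item Allouche and Frougny \cite{AF} ask for the smallest univoque Pisot number in
$(b,b+1)$, for each integer $b\ge2$. Our argument depends on the central terms being as
small as $2$ and $3$, and it does not answer this question.
\end{itemize}

\end{document}
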